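\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fl}{\operatorname{Fl}}

\begin{document}

\title[A Short Proof of Geodesic Completeness]
{A Short Proof of Geodesic Completeness for Sobolev Metrics on Immersed Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bruveris, Michor and Mumford that
Sobolev metrics with constant coefficients of order at least 2 on closed immersed curves are
geodesically complete. It covers smooth and Sobolev initial data and curves in $\R^d$. Along any
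path of curves the pair $(|c'|,c')$ solves a linear differential equation whose coefficient is
controlled by the metric. Gronwall's inequality in the algebras $H^k$ then gives the a priori
estimate, with no need to control length or curvature first.
\end{abstract}

\maketitle

\section{Introduction}

Reparametrization invariant Sobolev metrics on spaces of curves go back to
\cite{Charpiat2007,Michor2006,Sundaramoorthi2007}, where they were proposed as tools for comparing
and deforming shapes. Michor and Mumford \cite{Michor2007} solved their geodesic equation for short
times. Bruveris, Michor and Mumford \cite[Thms.~1.1 and 5.5]{BMM2014} then showed that, for plane
curves and metrics of order at least 2, the solutions are global. The purpose of this paper is to
give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $n,d\geq 2$, let $a_0,\dots,a_n\geq 0$ be constants with $a_0,a_n>0$, and let
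\begin{equation}\label{eq:metric}
G_c(h,k)=\sum_{j=0}^n a_j\int_{S^1}\langle D_s^jh,D_s^jk\rangle\ud s\,.
\end{equation}
For all $(c_0,u_0)\in T\Imm(S^1,\R^d)$ the geodesic equation
\begin{equation}\label{eq:pde}
\begin{split}
\p_t\Big(\sum_{j=0}^n(-1)^ja_j\,|c'|\,D_s^{2j}c_t\Big)
&=-\frac{a_0}2\,|c'|\,D_s\big(\langle c_t,c_t\rangle v\big)\\
&\quad+\sum_{k=1}^n\sum_{j=1}^{2k-1}(-1)^{k+j}\frac{a_k}2\,|c'|\,
D_s\big(\langle D_s^{2k-j}c_t,D_s^jc_t\rangle v\big)
\end{split}
\end{equation}
has a unique smooth solution $c:\R\to\Imm(S^1,\R^d)$ with $c(0)=c_0$ and $c_t(0)=u_0$.

More generally, for every $p\in\{n,n+1,\dots,\infty\}$ the geodesic flow of $G$ is defined for all
time and is a smooth map
\[
\R\times T\Imm^p(S^1,\R^d)\to T\Imm^p(S^1,\R^d)\,.
\]
\end{theorem}

In this statement $\Imm^p(S^1,\R^d)$ is the set of closed curves of class $H^p$ whose derivative
$c'=\p_\theta c$ has no zeros, and $\Imm=\Imm^\infty$ is the set of smooth ones. We write
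$D_s=|c'|^{-1}\p_\theta$, $\ud s=|c'|\ud\theta$ and $v=D_sc$. For curves of finite regularity the
geodesic equation is understood in the weak form \eqref{eq:weak}.\footnote{The factor $a_j$ on the
left of \eqref{eq:pde} is missing, by a misprint, from Thm.~1.1 in the arXiv version of
\cite{BMM2014}; compare \cite[Sect.~1]{Bruveris2015}.}

The result has been reproved and extended several times. Bruveris \cite{Bruveris2015} treated
curves in $\R^d$ and deduced geodesic completeness from metric completeness. Nardi, Peyr\'e and
Vialard \cite{Nardi2016} and Bruveris \cite{Bruveris2015} constructed minimizing geodesics. Later
work covers length-weighted metrics \cite{BruverisMoller2017}, manifold-valued curves
\cite{BauerMaorMichor2023}, metrics of fractional order \cite{BauerHeslinMaor2024} and
curvature-weighted metrics on surfaces \cite{BauerMaorWirth2025}. The completeness proofs follow a
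common strategy, which is formulated abstractly in \cite[Thm.~2.1]{BauerMaorWirth2025}. In our
setting it places the whole difficulty in the following estimate for the geodesic distance
$\dist^G$ on $\Imm^n(S^1,\R^d)$.

\begin{theorem}\label{thm:estimate}
Let $G$ be as in Thm.~\ref{thm:main}. For $c_0\in\Imm^n(S^1,\R^d)$ and $N>0$ there is a constant
$C=C(c_0,N)$ such that every curve $c$ with $\dist^G(c_0,c)<N$ satisfies
\[
C^{-1}\leq|c'|\leq C
\qquad\text{and}\qquad
\|h\|_{H^n(d\theta)}\leq C\sqrt{G_c(h,h)}\quad\text{for all }h\in H^n(S^1,\R^d)\,.
\]
\end{theorem}

This estimate is also due to \cite{BMM2014,Bruveris2015}, and the argument of
\cite[Sect.~3]{Bruveris2015} is the closest to ours. There one bounds the length and $\log|c'|$,
computes the variations of $D_s^kc$ and $D_s^k|c'|$, and estimates these quantities inductively in
both $L^\infty$ and $L^2$. One then converts arc-length derivatives into $\theta$-derivatives by a
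formula of Fa\`a di Bruno type, as in \cite[Lem.~5.1]{BMM2014}. The fractional theory of
\cite{BauerHeslinMaor2024} extends this method, using product and composition estimates.

We replace the computation of these variations, and the estimates built on it, by one observation.
Along any path of immersions,
\begin{equation}\label{eq:linear}
\p_t\,c'=|c'|\,f\,,\qquad \p_t\,|c'|=\langle c',f\rangle\,,\qquad\text{where } f=D_sc_t\,.
\end{equation}
If $|c'|$ is regarded as an unknown in its own right, this system is \emph{linear}. Hence a bound
for $f$ in any algebra $H^k(d\theta)$ gives a bound for $|c'|$ in the same algebra, and the system
never has to be differentiated in $\theta$. The metric, in turn, controls $f$ in $H^k(d\theta)$ as
soon as $|c'|$ is bounded in $H^{k-1}(d\theta)$ and bounded away from $0$ and $\infty$. So each
application of Gronwall's inequality gains one derivative. The preliminary bound on the length
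disappears too, because we use a form of the Sobolev inequality that does not involve it.

We have not seen \eqref{eq:linear} used in this way. The other ingredients are known. The
comparison of norms in Lem.~\ref{lem:compare} is the Sobolev analogue of a Banach algebra argument
used for $BV^2$-curves in \cite[Sect.~2]{Nardi2016}. The continuation of geodesics is the usual one
for strong Riemannian metrics \cite[Ch.~VIII]{Lang1999}. The passage to smoother data is the
argument of Ebin and Marsden \cite[Thm.~12.1]{Ebin1970}; see also \cite{Bruveris2017}. We prove all
of these below. Only the textbook facts listed in Sects.~\ref{sec:sobolev} and \ref{sec:ode} are
quoted.

\section{Background and Notation}

\subsection{Sobolev Spaces}\label{sec:sobolev}

Let $S^1=\R/2\pi\mathbb Z$. For integers $k\geq0$ we write $H^k$ for the Sobolev space of scalar or
$\R^d$-valued functions on $S^1$, with the norm
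\[
\|h\|_{H^k(d\theta)}^2=\sum_{j=0}^k\int_{S^1}|\p_\theta^jh|^2\ud\theta\,.
\]
For $k\geq1$ we use two standard facts \cite{Adams2003,Palais1968}.
\begin{enumerate}
\item[(S1)] $H^k$ embeds continuously in $C^{k-1}$, and pointwise multiplication is a bounded
bilinear map $H^k\times H^j\to H^j$ for $0\leq j\leq k$.
\item[(S2)] If $F$ is a smooth function on an open set $\Omega\subseteq\R^d$, then
$g\mapsto F\circ g$ is a smooth map from the open set $\{g\in H^k: g(S^1)\subset\Omega\}$ to $H^k$.
\end{enumerate}

\subsection{Differential Equations}\label{sec:ode}

A smooth vector field on an open subset of a Banach space has unique maximal integral curves, and
its flow is smooth \cite[Ch.~IV]{Lang1999}. Gronwall's inequality will be used in this form: if
$y$ is continuous, $\beta\geq0$ is integrable and $y(t)\leq y(0)+\int_0^t\beta y\ud\tau$ on
$[0,1]$, then $y(t)\leq y(0)\exp\int_0^t\beta\ud\tau$.

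\subsection{The Space of Curves}\label{sec:curves}

From now on $n$, $d$ and the coefficients $a_j$ are fixed, and all constants may depend on them.
The symbol $\lesssim_X$ denotes an inequality up to a constant that depends in addition only on
$X$. We abbreviate $\Imm^p=\Imm^p(S^1,\R^d)$. For $p\geq n$ this set is open in $H^p$, so that
$T\Imm^p=\Imm^p\times H^p$. We denote the speed of a curve by
\[
\rho=|c'|\,.
\]
By (S2) the maps $c\mapsto\rho^{\pm1}$ are smooth from $\Imm^n$ to $H^{n-1}$. By (S1), therefore,
$D_s:H^k\to H^{k-1}$ is a bounded operator for $1\leq k\leq n$ and depends smoothly on
$c\in\Imm^n$. For $0\leq k\leq n$ and $h\in H^k$ we set
\[
\|h\|_{H^k(ds)}^2=\sum_{j=0}^k\int_{S^1}|D_s^jh|^2\ud s\,.
\]

The first lemma says that $k-1$ derivatives of the speed suffice to compare the norms of order $k$.

\begin{lemma}\label{lem:compare}
Let $c\in\Imm^n$ and $1\leq k\leq n$. Suppose that $M^{-1}\leq\rho\leq M$ and
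$\|\rho\|_{H^{k-1}(d\theta)}\leq M$. Then
\[
\|h\|_{H^k(d\theta)}\lesssim_M\|h\|_{H^k(ds)}\qquad\text{for all }h\in H^k\,.
\]
\end{lemma}

\begin{proof}
We use $h'=\rho\,D_sh$. For $k=1$,
\[
\|h\|^2_{H^1(d\theta)}=\int_{S^1}\big(\rho^{-1}|h|^2+\rho\,|D_sh|^2\big)\ud s
\leq M\|h\|_{H^1(ds)}^2\,.
\]
For $k\geq2$, (S1) and the case $k-1$, applied to $D_sh$, give
\[
\|h'\|_{H^{k-1}(d\theta)}\lesssim_M\|D_sh\|_{H^{k-1}(d\theta)}
\lesssim_M\|D_sh\|_{H^{k-1}(ds)}\leq\|h\|_{H^k(ds)}\,.
\]
The remaining term $\|h\|_{L^2(d\theta)}$ is covered by the case $k=1$.
\end{proof}

\subsection{Interpolation Inequalities}

The second lemma consists of two classical inequalities; for related versions see
\cite[Sect.~2]{BMM2014} and \cite{BauerMaorMichor2023}. The point is that the constants do not
depend on the curve, not even through its length. Put $A=\max(a_0^{-1},a_n^{-1})$.

\begin{lemma}\label{lem:interpolation}
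For all $c\in\Imm^n$ and $h\in H^n$,
\[
\|h\|_{H^n(ds)}^2\leq(n+1)A\,G_c(h,h)
\qquad\text{and}\qquad
\|D_sh\|_{L^\infty}^2\leq A\,G_c(h,h)\,.
\]
\end{lemma}

\begin{proof}
Let $b_j=\int_{S^1}|D_s^jh|^2\ud s$. For $0<j<n$, integration by parts gives
\[
b_j=-\int_{S^1}\langle D_s^{j-1}h,D_s^{j+1}h\rangle\ud s\leq\tfrac12(b_{j-1}+b_{j+1})\,.
\]
The sequence $b_0,\dots,b_n$ is thus convex, so $b_j\leq\max(b_0,b_n)\leq A\,G_c(h,h)$. This proves
the first inequality.

Each component $g$ of $D_sh$ is continuous and satisfies $\int_{S^1}g\ud s=0$, so it has a zero.
Integrating $(g^2)'$ along both arcs from this zero to a point $\theta$, we find
$g(\theta)^2\leq\int_{S^1}|g|\,|D_sg|\ud s$. Summing over the components and using the
Cauchy--Schwarz inequality yields $|D_sh(\theta)|^2\leq\sqrt{b_1b_2}\leq A\,G_c(h,h)$.
\end{proof}

\section{The Geodesic Equation and Its Local Solutions}

\subsection{The Geodesic Equation}

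By Sect.~\ref{sec:curves}, $c\mapsto G_c$ is a smooth map from $\Imm^n$ to the bounded bilinear
forms on $H^n$. Let $D_{c,m}$ denote the derivative at $c$ in the direction $m$. A \emph{geodesic}
is a $C^2$-path in $\Imm^n$ that solves the Euler--Lagrange equation of the energy
$\frac12\int G_c(c_t,c_t)\ud t$, namely
\begin{equation}\label{eq:weak}
\p_t\big(G_c(c_t,m)\big)=\tfrac12(D_{c,m}G)(c_t,c_t)\qquad\text{for all }m\in H^n\,.
\end{equation}
The following computation, which goes back to \cite{Michor2007}, serves only to identify
\eqref{eq:weak} with the equation displayed in Thm.~\ref{thm:main}.

\begin{lemma}\label{lem:pde}
A smooth path in $\Imm(S^1,\R^d)$ solves \eqref{eq:weak} if and only if it solves \eqref{eq:pde}.
\end{lemma}

\begin{proof}
By density we may take $m$ smooth. Let $\varphi=\langle D_sm,v\rangle$. Then
$D_{c,m}\rho=\varphi\rho$, so $\ud s$ has variation $\varphi\ud s$ and $D_s$ has variation
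$-\varphi D_s$. For fixed smooth $h$ and $k\geq1$ it follows that
$D_{c,m}D_s^kh=-\sum_{j=1}^kD_s^{k-j}(\varphi D_s^jh)$. Integrating by parts and using the symmetry
$j\leftrightarrow2k-j$, we obtain
\begin{align*}
D_{c,m}\int_{S^1}|D_s^kh|^2\ud s
&=\int_{S^1}\varphi\Big(|D_s^kh|^2
-2\sum_{j=1}^k(-1)^{k-j}\langle D_s^{2k-j}h,D_s^jh\rangle\Big)\ud s\\
&=-\int_{S^1}\varphi\sum_{j=1}^{2k-1}(-1)^{k+j}\langle D_s^{2k-j}h,D_s^jh\rangle\ud s\,.
\end{align*}
Hence $(D_{c,m}G)(h,h)=\int_{S^1}\varphi W\ud s=-\int_{S^1}\langle\rho\,D_s(Wv),m\rangle\ud\theta$,
where
\[
W=a_0|h|^2-\sum_{k=1}^n\sum_{j=1}^{2k-1}(-1)^{k+j}a_k\langle D_s^{2k-j}h,D_s^jh\rangle\,.
\]
Also $G_c(h,m)=\int_{S^1}\langle\sum_j(-1)^ja_j\,\rho\,D_s^{2j}h,m\rangle\ud\theta$. With $h=c_t$,
these two formulas show that \eqref{eq:weak} is \eqref{eq:pde} tested against $m$.
\end{proof}

\subsection{Local Well-Posedness}\label{sec:local}

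Each $c\in\Imm^n$ satisfies the hypotheses of Lem.~\ref{lem:compare} with $k=n$ and some $M$.
Together with Lem.~\ref{lem:interpolation} this shows that $G_c$ is coercive on $H^n$. By the Riesz
representation theorem, $h\mapsto G_c(h,\cdot)$ is then an isomorphism of $H^n$ onto its dual.
Since inversion of operators is smooth, the formula
\[
G_c\big(\Gamma_c(h,k),m\big)=\tfrac12(D_{c,m}G)(h,k)-(D_{c,h}G)(k,m)
\]
defines a smooth map $c\mapsto\Gamma_c$ from $\Imm^n$ to the bounded bilinear maps
$H^n\times H^n\to H^n$. Equation \eqref{eq:weak} is equivalent to
\begin{equation}\label{eq:ode}
c_{tt}=\Gamma_c(c_t,c_t)\,.
\end{equation}
By Sect.~\ref{sec:ode}, every $(c_0,u_0)\in T\Imm^n$ therefore determines a unique maximal
geodesic, and the flow $\Fl_t(c_0,u_0)=(c(t),c_t(t))$ is smooth on its domain. Geodesics have
constant speed, because
\[
\p_t\big(G_c(c_t,c_t)\big)=(D_{c,c_t}G)(c_t,c_t)+2\,G_c\big(\Gamma_c(c_t,c_t),c_t\big)=0\,.
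\]

\section{Bounds on Metric Balls}

The distance $\dist^G$ is the infimum of the lengths $\int\sqrt{G_c(c_t,c_t)}\ud t$ of piecewise
$C^1$-paths in $\Imm^n$ with given endpoints. We now prove the a priori estimate.

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Let $c:[0,1]\to\Imm^n$ be any such path, starting at $c_0$ and of length less than $N$. Put
\[
\sigma=\sqrt{G_c(c_t,c_t)}\,,\qquad f=D_sc_t\,,
\]
so that $\int_0^1\sigma\ud t<N$. In this proof ``bounded'' means bounded by a constant that depends
only on $c_0$ and $N$, and not on $t$ or the path. Both $c'$ and $\rho$ are piecewise $C^1$-paths
in $H^{n-1}$. From $\p_tc'=c_t'$ and $\rho\,\p_t\rho=\langle c',\p_tc'\rangle$ we obtain the system
\eqref{eq:linear}:
\[
\p_tc'=\rho f\,,\qquad\p_t\rho=\langle c',f\rangle\,.
\]

\emph{Step 1.} By the second equation and Lem.~\ref{lem:interpolation},
$|\p_t\log\rho|\leq|f|\leq\sqrt A\,\sigma$. Hence
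\[
e^{-\sqrt AN}|c_0'|\leq\rho\leq e^{\sqrt AN}|c_0'|\,.
\]
Thus $\rho$ and $\rho^{-1}$ are bounded pointwise. In particular $\rho$ is bounded in $H^0$.

\emph{Step 2.} Let $1\leq k\leq n-1$ and suppose that $\rho$ is bounded in $H^{k-1}$.
Lemmas~\ref{lem:compare} and \ref{lem:interpolation} give
\[
\|f\|_{H^k(d\theta)}\lesssim_{c_0,N}\|f\|_{H^k(ds)}\leq\|c_t\|_{H^n(ds)}
\leq\sqrt{(n+1)A}\,\sigma\,.
\]
Set $y=\|c'\|_{H^k(d\theta)}+\|\rho\|_{H^k(d\theta)}$. We integrate both equations of the system in
time and estimate the products by (S1). This yields
\[
y(t)\leq y(0)+K\int_0^t\sigma y\ud\tau
\]
with $K=K(c_0,N)$. By Gronwall's inequality $y\leq y(0)e^{KN}$, so $\rho$ is bounded in $H^k$.

By induction $\rho$ is bounded in $H^{n-1}$. Lemma~\ref{lem:compare} with $k=n$ and
Lem.~\ref{lem:interpolation} now give $\|h\|_{H^n(d\theta)}\lesssim_{c_0,N}\sqrt{G_c(h,h)}$ along
the path. Every curve at distance less than $N$ from $c_0$ is the endpoint of such a path, so the
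theorem follows.
\end{proof}

\begin{remark}
For $d=2$ there is another way to see the linearity. Identify $\R^2$ with $\mathbb C$ and write
locally $c'=q^2$, as in the square root representation of Younes, Michor, Shah and Mumford
\cite{Younes2008}. Then \eqref{eq:linear} becomes the real-linear equation $q_t=\frac12f\bar q$.
\end{remark}

\section{Geodesic Completeness}

It remains to continue geodesics in $\Imm^n$ and to show that they keep any additional regularity
of their initial data.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the case $p=n$.} Suppose that a maximal geodesic $c$ exists in forward time only on
$[0,T)$, with $T<\infty$. Its speed $\sigma$ is constant, so $\dist^G(c_0,c(t))\leq\sigma T$. By
Thm.~\ref{thm:estimate} there is a constant $C$ with
\[
|c'|\geq C^{-1}\qquad\text{and}\qquad\|c_t\|_{H^n(d\theta)}\leq C\sigma\qquad\text{on }[0,T)\,.
\]
By the second bound $c(t)$ converges in $H^n$ to some $c_*$ as $t\to T$. By the first bound and the
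embedding $H^n\subset C^1$, we have $c_*\in\Imm^n$. Since $\Gamma$ is continuous at $c_*$, the norm
of $\Gamma_{c(t)}$ stays bounded as $t\to T$. Equation \eqref{eq:ode} then shows that $c_{tt}$
stays bounded in $H^n$, so $c_t$ converges to some $u_*\in H^n$. The local solution with data
$(c_*,u_*)$ at time $T$ extends $c$, which contradicts maximality. Negative times are handled by
reversing $t$. Thus $\Fl$ is a smooth map $\R\times T\Imm^n\to T\Imm^n$.

\emph{Step 2: the case $p>n$.} The rotations $R_\alpha h=h(\cdot+\alpha)$ are bounded linear maps
of $H^n$ that preserve $\Imm^n$ and $G$. They map geodesics to geodesics, so by uniqueness
\begin{equation}\label{eq:equivariance}
R_\alpha\Fl_t(x)=\Fl_t(R_\alpha x)\qquad\text{for }x\in T\Imm^n\,.
\end{equation}
Assume that $\Fl:\R\times T\Imm^p\to T\Imm^p$ is smooth for some $p\geq n$, and let
$x\in T\Imm^{p+1}$. The path $\alpha\mapsto R_\alpha x$ is differentiable in $H^p\times H^p$, with
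derivative $x'$ at $\alpha=0$. We differentiate \eqref{eq:equivariance} at $\alpha=0$, using the
chain rule on the right and the distributional derivative on the left. This gives
\[
\p_\theta\Fl_t(x)=D_{x,x'}\Fl_t\,.
\]
The right-hand side is a smooth function of $(t,x)\in\R\times T\Imm^{p+1}$ with values in
$H^p\times H^p$. So both $\Fl$ and $\p_\theta\Fl$ are smooth with values in $H^p\times H^p$, which
means that $\Fl$ maps $\R\times T\Imm^{p+1}$ smoothly into $T\Imm^{p+1}$. By induction the theorem
holds for all finite $p\geq n$. It holds for $p=\infty$ because $C^\infty$ is the projective limit
of the spaces $H^p$.

In particular, smooth initial data give a smooth geodesic defined on all of $\R$. By
Lem.~\ref{lem:pde} it solves \eqref{eq:pde}. By the same lemma and the uniqueness in
Sect.~\ref{sec:local}, it is the only smooth solution with these data.
\end{proof}

\begin{remark}
The metric completeness of $(\Imm^n,\dist^G)$, proved in \cite{Bruveris2015}, follows from
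Thm.~\ref{thm:estimate} by the argument given there. Let $c_1,c_2$ be at distance less than $N$
from $c_0$. A path between them of length less than $2N$ stays within distance $3N$ of $c_0$.
Integrating the estimate along such paths gives
\[
\|c_1-c_2\|_{H^n(d\theta)}\leq C(c_0,3N)\,\dist^G(c_1,c_2)\,.
\]
A Cauchy sequence therefore converges in $H^n$, and the lower bound on $|c'|$ makes its limit an
immersion. Since $G$ is bounded near this limit, the straight segments joining the sequence to it
have lengths tending to zero.
\end{remark}

\end{document}
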